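\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}

\title{Deterministic volume approximation for truncated fractional matching polytopes of unbounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the fractional matching polytope of a hypergraph with maximum degree $\Delta$ and hyperedges of size at most $k$, with all variables confined to $[0,\frac{1+\delta}{\Delta}]$.
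For constant $\Delta$ and $k$, Guo and N (2024) found an FPTAS for its volume when $\delta=O(\Delta^{-\frac{2k-3}{k-1}}k^{-1})$.
We extend the range to $\delta=O(k^{-2/\Delta})$ and to $\delta\le 1-8\sqrt{\log(\Delta k)/\Delta}$, and we remove the assumption that $\Delta$ is constant.
For fixed $k$ and $\delta<1$, the run-time is almost linear as $\Delta\to\infty$.

We also show that, for unbounded degree and $k\ge3$, the value $\delta=1$ is a sharp threshold.
An FPTAS for any fixed $\delta>1$, or even for $\delta=1+\Delta^{-1/2+\alpha}$, exists if and only if there is an FPTAS for the volume of every polytope given by its facets.
\end{abstract}
\maketitle

\section{Introduction}

With randomness, the volume of a convex body can be approximated in polynomial time \cite{DFK91}.
Without it, this is impossible when the body is accessed through a membership oracle \cite{Ele86,BF87}.
The oracle bound says nothing about a polytope whose inequalities are written down.
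For such polytopes it is a long-standing question whether there is a deterministic $(1\pm\varepsilon)$-approximation running in time polynomial in the input size and $1/\varepsilon$, that is, an FPTAS.

Several positive results concern a cube with some corners cut off.
Gamarnik and Smedira \cite{GS23} gave a quasi-polynomial-time algorithm for a truncated independence polytope, and Bencs and Regts \cite{BR24} gave an FPTAS for a wider truncation.
Gunluk \cite{Gun26} treated a cube cut by a constant number of constraints.
Guo and N \cite{GN24} introduced the following family, which is our subject.

\begin{definition}[Truncated fractional matching polytope]
Let $H=(V,E)$ be a hypergraph of maximum degree $\Delta\ge2$, where repeated hyperedges are allowed. For $\delta>0$, let
\[
P_H:=\Big\{\mathbf{x}\in[0,1]^E \;\Big|\; \sum_{e\ni v}x_e\le1\text{ for all }v\in V\Big\},
\qquad
P_{H,\delta}:=P_H\cap\Big[0,\frac{1+\delta}{\Delta}\Big]^E .
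\]
\end{definition}

Let $k\ge2$ bound the size of the hyperedges.
Using the cluster expansion, Guo and N obtained an FPTAS for $\Vol(P_{H,\delta})$ when $\delta=O(1/\Delta)$ for graphs, and when $\delta=O(\Delta^{-\frac{2k-3}{k-1}}k^{-1})$ in general.
Both $\Delta$ and $k$ are constants in their results, and both enter the exponent of the run-time.
They asked whether $\delta$ can be raised to order $\frac1{\Delta k}$, and whether the truncation can be removed.

In this paper $\Delta$ is part of the input.
We write $n=\abs V$ and $\norm H=n+\sum_{e\in E}\abs e$.
The parameters $\delta$ and $\varepsilon\in(0,1/2)$ are rational, and logarithms are natural unless a base is shown.
The notation $\widetilde O$ hides factors polynomial in $\log(\norm H/\varepsilon)$ and the bit length of $\delta$.
For graphs, we raise $\delta$ from $O(1/\Delta)$ to $1-o(1)$, with an absolute constant as the exponent.

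\begin{theorem}\label{thm:graph}
Let $G$ be a graph of maximum degree $\Delta\ge2$, and let
\[
0<\delta\le\max\Big\{\frac1{5000},\;1-8\sqrt{\frac{\log(2\Delta)}{\Delta}}\Big\}.
\]
Then $\log\Vol(P_{G,\delta})$ can be computed deterministically within additive error $\varepsilon$ in time
$\widetilde O(\norm G+n(n/\varepsilon)^\gamma)$, where $\gamma=O\big(\frac{\log\Delta}{(1-\delta)^2\Delta}\big)=O(1)$.
\end{theorem}

This is the case $k=2$ of our result for hypergraphs.

\begin{theorem}\label{thm:hyper}
Let $H$ have maximum degree $\Delta\ge2$ and hyperedges of size at most $k$.
Then $\log\Vol(P_{H,\delta})$ can be computed deterministically within additive error $\varepsilon$ in time
$\widetilde O(\norm H+n(n/\varepsilon)^\gamma)$ in each of the following cases:
\begin{enumerate}
\item $0<\delta\le 1-8\sqrt{\log(\Delta k)/\Delta}$, with $\gamma=O\big(\frac{k\log\Delta}{(1-\delta)^2\Delta}\big)=O(k)$;
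\item $0<\delta\le \frac{1}{2500}k^{-2/\Delta}$, with $\gamma=O\big(\frac{k\log k\log\Delta}{\Delta}\big)$.
\end{enumerate}
All implied constants are absolute.
\end{theorem}

Since $k^{-2/\Delta}\ge 1/k$, case (2) answers the first question of Guo and N with at least a factor of $\Delta$ to spare.
It allows a constant $\delta$ as soon as $\Delta\ge\log k$.
In both cases the algorithm is an FPTAS for every fixed $k$ with no bound on the degree.

Case (1) stops just short of $\delta=1$, where the constraints reach the centre of the cube.
Our last result shows that passing this point, by any method, is as hard as the general problem.
By a \emph{general volume FPTAS} we mean an FPTAS for the volume of an arbitrary polytope given by rational linear inequalities.

\begin{theorem}\label{thm:universal}
Fix $\alpha\in(0,1/2)$.
Let $\delta=\delta(\Delta)$ be rational and computable in time polynomial in $\Delta$, and suppose that for all large $\Delta$,
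\[
1+\Delta^{-1/2+\alpha}\le\delta\le\Delta^{1-\alpha}.
\]
Then, for any constant $\Delta_0$, there is an FPTAS for $\Vol(P_{H,\delta})$ on hypergraphs with $k=3$ and $\Delta\ge\Delta_0$ if and only if there is a general volume FPTAS.
The same holds for the untruncated volume $\Vol(P_H)$.
If repeated hyperedges are forbidden, both statements hold with $k=4$.
\end{theorem}

Thus, for fixed $k\ge3$ and large degree, the problem changes from a polynomial-time one to the general volume problem inside a window of width $\Delta^{-1/2+o(1)}$ around $\delta=1$.
Theorem~\ref{thm:universal} is an equivalence and not an impossibility result, as a general volume FPTAS may well exist.
Such an FPTAS would, for example, approximate the number of linear extensions of any poset \cite{Sta86}.

The closest work since \cite{GN24} is the counting Lov\'asz local lemma of Liu, Wang, Yin, Zhang, and Zhou \cite{LWYZZ26}; see also Jain, Mizgerd, and Pham \cite{JMP26}.
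It applies when $pD^2$ is small, where $p$ is the probability of violating a constraint and $D$ is the dependency degree.
Up to constants, the two ranges in Theorem~\ref{thm:hyper} are the ones this condition suggests.
However, the deterministic algorithm of \cite{LWYZZ26} is for finite domains, and its exponent grows with $D$, with the number of variables in a constraint, and with the domain size.
Yin and Zhang \cite{YZ26} removed the degree from the exponent for several spin systems with pairwise interactions, by a method different from ours.
Here the difficulty is that a single constraint involves $\Delta$ continuous variables.
For related quasi-polynomial-time algorithms for integrals, see Barvinok \cite{Bar26}.

Our algorithm is a truncated recursion in the style of correlation decay \cite{Wei06}, in which large terms are charged more of the depth budget, as in \cite{LLY13}.
Like \cite{LWYZZ26}, it estimates the conditional probability that one constraint is violated.
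We expand this probability by inclusion--exclusion, but leave some of the constraints unexpanded inside the integrals.
Partial resummation of this kind underlies the broken circuit arguments of \cite{BR24,GN24}.
Leaving all neighbours of a violated constraint unexpanded leads to the $2$-trees of Alon \cite{Alo91}, which are standard in local lemma algorithms, but it produces integrals that are too expensive.
Our choice is to leave a constraint unexpanded only when its total overlap with the violated ones reaches a threshold.
The violated constraints are then still nearly independent, while the number of unexpanded constraints per violation does not depend on $\Delta$.

For Theorem~\ref{thm:universal}, we write a volume as an exponential integral over a cone defined by sums of at most three variables.
Encodings by short sums are familiar from universality theorems such as that of De Loera and Onn \cite{DO06}.
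We then simulate each variable by a bundle of parallel hyperedges.
When $\delta>1$, the constraints can hold the total of a bundle far below its mean, where its density is nearly exponential.
We check this by exponential tilting and a local limit theorem, a combination used for volumes by Barvinok and Hartigan \cite{BH10}.

Section~\ref{sec:alg} proves Theorems~\ref{thm:graph} and~\ref{thm:hyper}, and Section~\ref{sec:univ} proves Theorem~\ref{thm:universal}.
Section~\ref{sec:conc} lists the cases that we do not settle.

\section{A recursion for the violation probabilities}\label{sec:alg}

Throughout this section $0<\delta<1$.
Put $\tau:=\frac{\Delta}{1+\delta}$, and let $(u_e)_{e\in E}$ be independent and uniform on $[0,1]$.
Let $B_v$ be the event $\sum_{e\ni v}u_e>\tau$.
For $U\subseteq V$, let $Z(U)>0$ be the probability that no $B_v$ with $v\in U$ occurs.
Rescaling gives
\begin{equation}\label{eqn:vol}
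\Vol(P_{H,\delta})=\tau^{-\abs E}Z(V).
\end{equation}
For $v\in U$, define
\[
r(v,U):=1-\frac{Z(U)}{Z(U\setminus\{v\})}.
\]
This is the probability of $B_v$ given that the other constraints of $U$ hold.
We write $E(v)$ for the set of hyperedges containing $v$, and call $\abs{E(u)\cap E(v)}$ the \emph{overlap} of $u$ and $v$.

\subsection{Joint violations}

For $\lambda\in\R$, let
\[
\psi(\lambda):=-\log\int_0^1\ee^{-\lambda y}\,dy,\qquad \nu(\lambda):=-\psi''(\lambda)=\frac1{\lambda^2}-\frac{1}{4\sinh^2(\lambda/2)}.
\]
The density $\ee^{\psi(\lambda)-\lambda y}$ on $[0,1]$ has mean $\psi'(\lambda)$ and variance $\nu(\lambda)$.
In particular $\psi'(0)=1/2$ and $\nu(0)=1/12$.
Put
\[
a:=\frac{\delta}{1+\delta}\in(0,1/2),\qquad I:=\max_{\lambda\ge0}\,(\psi(\lambda)-a\lambda).
\]
The maximum is attained where $\psi'(\lambda)=a$.

\begin{lemma}\label{lem:rate}
The function $\nu$ is non-increasing on $[0,\infty)$. Moreover, $I\ge\frac38(1-\delta)^2$ and $I\ge\log\frac1{\ee\delta}$.
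\end{lemma}
\begin{proof}
With $x=\lambda/2>0$, the inequality $\nu'(\lambda)\le0$ reads $x^3\cosh x\le\sinh^3x$.
For odd $m\ge3$, the coefficients of $x^m/m!$ on the two sides are $m(m-1)(m-2)$ and $(3^m-3)/4$.
They are equal for $m=3,5$, and the second is larger for $m\ge7$.

It follows that $\psi(\lambda)\ge\lambda/2-\lambda^2/24$, so $I\ge6(1/2-a)^2\ge\frac38(1-\delta)^2$.
Also $\psi(\lambda)\ge\log\lambda$, and taking $\lambda=1/a$ gives $I\ge\log(1/a)-1\ge\log\frac1{\ee\delta}$.
\end{proof}

The next lemma says that violations are nearly independent if the total overlap is small.

\begin{lemma}\label{lem:joint}
Let $T\subseteq V$, and let $\omega$ be the sum of the overlaps of all unordered pairs of distinct vertices of $T$. Then
\[
\Pr\Big[\bigwedge_{v\in T}B_v\Big]\le\exp\big(-I(\Delta\abs T-2\omega)\big).
\]
\end{lemma}
\begin{proof}
Let $y_e=1-u_e$.
The event $B_v$ says that $\sum_{e\ni v}y_e<\deg(v)-\tau$.
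Give each $v\in T$ a further $\Delta-\deg(v)$ independent uniform variables of its own.
Then $B_v$ implies that the $\Delta$ variables of $v$ sum to less than $\Delta-\tau=a\Delta$.
Let $n_e$ be the number of vertices of $T$ using the variable $y_e$, so that $\sum_en_e=\Delta\abs T$ and $\sum_e\binom{n_e}2=\omega$.
Take $\lambda$ with $\psi'(\lambda)=a$. By Markov's inequality,
\begin{equation}\label{eqn:markov}
\Pr\Big[\bigwedge_{v\in T}B_v\Big]\le\Pr\Big[\sum_en_ey_e\le a\Delta\abs T\Big]\le\exp\Big(\lambda a\Delta\abs T-\sum_e\psi(n_e\lambda)\Big).
\end{equation}
Since $\nu$ is non-increasing, for every integer $j\ge1$,
\begin{align*}
2\psi(j\lambda)-\psi((j-1)\lambda)-\psi((j+1)\lambda)
&=\int_0^\lambda\!\!\int_0^\lambda\nu((j-1)\lambda+s+s')\,ds\,ds'\\
&\le\int_0^\lambda\!\!\int_0^\lambda\nu(\max\{s,s'\})\,ds\,ds'\\
&=2\int_0^\lambda s\nu(s)\,ds=2(\psi(\lambda)-\lambda\psi'(\lambda))=2I.
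\end{align*}
Summing twice, and using $\psi(0)=0$, gives $\psi(m\lambda)\ge m\psi(\lambda)-2I\binom m2$ for all integers $m\ge0$.
Substituting this into \eqref{eqn:markov} proves the lemma.
\end{proof}

\subsection{Expanding with an overlap threshold}

Fix an integer $h$ with $1\le h\le\Delta$, and set
\[
K:=\frac{\Delta k}{h},\qquad M:=\Big\lceil\frac{(\Delta k)^2}{h}\Big\rceil,\qquad p:=\ee^{-I(\Delta-2(h-1))}.
\]
Note that $K\ge k$ and $M\ge8$. Fix also an ordering of $V$.

Given $v\in U\subseteq V$, we build a binary tree.
Each node carries three disjoint subsets of $U$: the \emph{chosen} vertices $T$, the \emph{absorbed} vertices $A$, and the \emph{remaining} vertices $R$.
There are two operations on a vertex $u\in R$.
\begin{itemize}
\item To \emph{drop} $u$, delete it from $R$.
\item To \emph{choose} $u$, move it to $T$. Then move to $A$ every vertex of $R$ whose overlaps with the vertices of $T$ sum to at least $h$.
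\end{itemize}
The root is obtained from $(\emptyset,\emptyset,U)$ by choosing $v$.
A node is a leaf if no vertex of $R$ shares a hyperedge with a vertex of $T\cup A$.
Otherwise, take the first vertex of $R$ that does, and form two children by dropping it and by choosing it.
Let $w(T,A)$ be the probability that $B_u$ occurs for every $u\in T$ and for no $u\in A$.

\begin{lemma}\label{lem:tree}
We have
\begin{equation}\label{eqn:expansion}
r(v,U)=\sum_{\text{leaves }(T,A,R)}(-1)^{\abs T-1}\,w(T,A)\,\frac{Z(R)}{Z(U\setminus\{v\})}.
\end{equation}
There are at most $(\ee M)^{t-1}$ leaves with $\abs T=t$, and each of them satisfies
\[
\abs{T\cup A}\le Kt,\qquad\abs{U\setminus R}\le Mt,\qquad w(T,A)\le p^t.
\]
\end{lemma}
\begin{proof}
Give a node the value $w(T,A\cup R)$, which is not changed by moving vertices from $R$ to $A$.
The value of an internal node is the value of its dropping child minus that of its choosing child.
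The value of the root is $r(v,U)Z(U\setminus\{v\})$.
The value of a leaf is $w(T,A)Z(R)$, by independence. This proves \eqref{eqn:expansion}.

Consider a leaf with $\abs T=t$.
The overlaps between $T$ and $V\setminus T$ sum to at most $t\Delta(k-1)$, and each absorbed vertex accounts for at least $h$ of this.
Hence $\abs{T\cup A}\le t+t\Delta(k-1)/h\le Kt$.
Every dropped vertex shares a hyperedge with $T\cup A$, so $\abs{U\setminus R}\le\Delta k\abs{T\cup A}\le Mt$.
The path to the leaf therefore has fewer than $Mt$ steps.
The leaf is determined by which $t-1$ of the steps are choices, so the number of such leaves is at most $\binom{Mt}{t-1}\le(\ee M)^{t-1}$.

Finally, when a vertex is chosen it has not been absorbed, so its overlaps with the earlier chosen vertices sum to at most $h-1$.
Lemma~\ref{lem:joint} applies with $\omega\le(h-1)t$ and gives $w(T,A)\le p^t$.
\end{proof}

For a leaf, list the vertices of $U\setminus(R\cup\{v\})$ as $v_1,\dots,v_m$, where $m<M\abs T$.
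With $U_i:=U\setminus\{v,v_1,\dots,v_{i-1}\}$, the identity \eqref{eqn:expansion} becomes the recursion
\begin{equation}\label{eqn:recursion}
r(v,U)=\sum_{\text{leaves}}(-1)^{\abs T-1}\,w(T,A)\prod_{i=1}^m\frac1{1-r(v_i,U_i)}.
\end{equation}

\subsection{Computing the weights}

The integral $w(T,A)$ may have dimension $\Delta\abs{T\cup A}$.
We need its cost to be exponential only in the number of constraints.

\begin{lemma}\label{lem:weights}
If $\abs{T\cup A}\le s$, then $w(T,A)$ can be computed within additive error $2^{-b}$ in time $\Delta^{O(s)}$ times a polynomial in $b$ and the bit length of $\delta$.
\end{lemma}
\begin{proof}
As $w(T,A)=\sum_{S\subseteq T}(-1)^{\abs S}Z(A\cup S)$, it is enough to compute $Z(W)$ for a set $W$ of, say, $s$ vertices.
Let $\mathbf A$ be the $s\times m$ incidence matrix between $W$ and the $m\le\Delta s$ hyperedges meeting $W$.
Let $Q(\mathbf c):=\{\mathbf u\ge0\mid\mathbf A\mathbf u\le\mathbf c\}$.
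Inclusion--exclusion over the upper bounds $u_e\le1$ gives
\[
Z(W)=\sum_{F\subseteq[m]}(-1)^{\abs F}\Vol\big(Q(\tau\mathbf 1-\mathbf A\mathbf 1_F)\big).
\]
The vector $\mathbf A\mathbf 1_F$ takes at most $(\Delta+1)^s$ values.
The signed number of sets $F$ with each value is a coefficient of $\prod_{e}(1-\prod_{v\in e\cap W}z_v)$, and we can expand this product in time $\Delta^{O(s)}$.

It remains to compute $\Vol(Q(\mathbf c))$, which is zero unless all entries of $\mathbf c$ are positive.
We use the formula of Lawrence \cite{Law91}.
If $Q\subseteq\R^m$ is a simple polytope and $\mathbf u\mapsto\mathbf d\cdot\mathbf u$ is constant on no edge of $Q$, then
\[
\Vol(Q)=\sum_{\text{vertices }\mathbf u}\frac{(\mathbf d\cdot\mathbf u)^m}{m!\,\abs{\det \mathbf N_{\mathbf u}}\,\prod_{i=1}^m(\mathbf N_{\mathbf u}^{-1}\mathbf d)_i},
\]
where the columns of $\mathbf N_{\mathbf u}$ are the outer normals of the facets at $\mathbf u$.
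Take $\mathbf c'=\mathbf c+(\xi,\xi^2,\dots,\xi^s)$ and $\mathbf d=(\xi,\xi^2,\dots,\xi^m)$.
Every basic variable of a basic solution for $Q(\mathbf c')$, and the product of $\mathbf d$ with every edge direction, is a non-zero polynomial in $\xi$.
By Cramer's rule, its coefficients have bit length polynomial in $\Delta s$ and the bit length of $\delta$.
Hence the formula applies for any sufficiently small $\xi>0$, and polynomially many bits suffice.
Also $Q(\mathbf c)\subseteq Q(\mathbf c')\subseteq(1+\xi/\min_vc_v)Q(\mathbf c)$ and $\Vol(Q(\mathbf c))\le\Delta^m$, so the error is as small as required.
The vertices are found by trying all $\binom{m+s}{s}\le(\ee(\Delta+1))^s$ bases.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:graph} and \ref{thm:hyper}}

We first analyse the recursion for a general threshold $h$.

\begin{proposition}\label{prop:alg}
Suppose that we are given $h$ and a power of two $\rho$ with $25Mp\le\rho\le1/2$.
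Then $\log Z(V)$ can be computed within additive error $\varepsilon/2$ in time $\widetilde O(\norm H+n(n/\varepsilon)^\gamma)$, where
$\gamma=O\big(\frac{K\log\Delta}{\log(1/\rho)}\big)$.
\end{proposition}
\begin{proof}
Put $\beta:=2\ee Mp\le\rho/4$.
Since $(1-\frac1{2M})^M\ge\frac12$, for $m<Mt$ the function $\prod_{i=1}^m(1-r_i)^{-1}$ and its first partial derivatives are all at most $2^t$ on $[0,\frac1{2M}]^m$.
Induction on $\abs U$, using \eqref{eqn:recursion} and Lemma~\ref{lem:tree}, now gives
\begin{equation}\label{eqn:apriori}
0\le r(v,U)\le\sum_{t\ge1}(\ee M)^{t-1}p^t2^t=\frac1{\ee M}\sum_{t\ge1}\beta^t\le\frac\rho M\le\frac1{2M}.
\end{equation}

Define estimates $r_\ell(v,U)$ as follows. Set $r_0=0$.
For $\ell\ge1$, keep only the leaves with $\abs T\le\ell$ in \eqref{eqn:recursion}, and replace each $r(v_i,U_i)$ by $r_{\ell-\abs T}(v_i,U_i)$.
Evaluate the resulting sum within $\rho^{\ell+1}/(2M)$, and return the nearest point of $[0,\frac1{2M}]$.
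We claim that
\begin{equation}\label{eqn:error}
\abs{r_\ell(v,U)-r(v,U)}\le\rho^{\ell+1}/M.
\end{equation}
For $\ell=0$ this is \eqref{eqn:apriori}. Let $\ell\ge1$.
By induction, a leaf with $\abs T=t\le\ell$ contributes an error of at most $p^t\cdot Mt\cdot2^t\cdot\rho^{\ell-t+1}/M=t(2p)^t\rho^{\ell-t+1}$.
An omitted leaf has $t\ge\ell+1$ and contributes at most $(2p)^t$, which obeys the same bound.
The total is at most
\[
\frac{\rho^{\ell+1}}{\ee M}\sum_{t\ge1}t\Big(\frac\beta\rho\Big)^t\le\frac{\rho^{\ell+1}}{\ee M}\sum_{t\ge1}t4^{-t}\le\frac{\rho^{\ell+1}}{2M}.
\]
Adding the evaluation error gives \eqref{eqn:error}, since by \eqref{eqn:apriori} moving to the nearest point of $[0,\frac1{2M}]$ cannot increase the error.

Let $V_{\le v}$ be the set of vertices up to $v$ in the ordering, so that $Z(V)=\prod_{v\in V}(1-r(v,V_{\le v}))$. Take
\[
\ell:=\Big\lfloor\frac{\log(n/\varepsilon)}{\log(1/\rho)}\Big\rfloor.
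\]
Replacing $r$ by $r_\ell$ changes the logarithm of the product by at most $2n\rho^{\ell+1}/M\le\varepsilon/4$.

If $\ell=0$ there is nothing to compute.
Otherwise, let $C_\ell$ bound the number of calls made in computing one value of $r_\ell$.
Then $C_0=1$ and $C_\ell\le1+\sum_{t=1}^\ell(\ee M)^{t-1}Mt\,C_{\ell-t}$, which gives $C_\ell\le(12M)^\ell$ by induction.
Every set $U$ that occurs is some $V_{\le v}$ with at most $M\ell$ vertices removed, and we store it in that form.
A call lists its leaves by depth-first search in time $\widetilde O(M^{O(\ell)})$.
It needs each weight to $O(\ell\log M+\log(n/\varepsilon))$ bits, which costs $\widetilde O(\Delta^{O(K\ell)})$ by Lemmas~\ref{lem:tree} and~\ref{lem:weights}.
As $M\le(\Delta k)^2\le\Delta^{O(K)}$, the time after reading the input is $\widetilde O(n\Delta^{O(K\ell)})=\widetilde O(n(n/\varepsilon)^\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
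By \eqref{eqn:vol}, we only need to choose $h$ and $\rho$ in Proposition~\ref{prop:alg}.

In case (1), put $X:=(1-\delta)^2\Delta\ge64\log(\Delta k)$ and $h:=\lceil\Delta/4\rceil$.
Then $K\le4k$ and $25M\le100\Delta k^2\le(\Delta k)^5\le\ee^{5X/64}$.
Lemma~\ref{lem:rate} gives $p\le\ee^{-I\Delta/2}\le\ee^{-3X/16}$.
Thus $25Mp\le\ee^{-X/10}$, and we take $\rho=2^{-\lfloor X/10\rfloor}$.

In case (2), put $\theta:=1/(4\lceil\log_2k\rceil)\le1/4$ and $h:=\lceil\theta\Delta\rceil$.
Then $K=O(k\log k)$ and $k^{4\theta}\le2$. Lemma~\ref{lem:rate} gives
\[
p\le(\ee\delta)^{(1-2\theta)\Delta}\le\Big(\frac{\ee}{2500}\Big)^{\Delta/2}k^{-2+4\theta}\le2\cdot30^{-\Delta}k^{-2}.
\]
Thus $25Mp\le50\Delta^2\,30^{-\Delta}\le2^{-\Delta}$ for $\Delta\ge2$, and we take $\rho=2^{-\Delta}$.
\end{proof}

Theorem~\ref{thm:graph} follows by setting $k=2$, since $2^{-2/\Delta}\ge1/2$.

\section{Beyond the threshold}\label{sec:univ}

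We now prove Theorem~\ref{thm:universal}.
The reduction passes through the following kind of cone.

\begin{definition}[Three-term system]
A \emph{three-term system} consists of \emph{levels} $b_1,\dots,b_N\in\{\frac13,\frac23\}$ and a family of \emph{constraints} $v\subseteq[N]$.
We require that $\sum_{j\in v}b_j=1$ for every constraint, and that every $j$ lies in at least one and at most three constraints.
The cone of the system is
\[
\cC:=\Big\{\mathbf g\in\R^N\;\Big|\;\sum_{j\in v}g_j\le0\text{ for every constraint }v\Big\}.
\]
\end{definition}

\subsection{From polytopes to cones}

\begin{lemma}\label{lem:cone}
Let $P\subseteq\R^d$ be a full-dimensional polytope given by rational inequalities.
In time polynomial in its size and $1/\varepsilon$, we can compute a three-term system, positive integers $\kappa_1,\dots,\kappa_N$, a polynomially bounded integer $\Gamma\ge\max\{2,N,\kappa_1,\dots,\kappa_N\}$, and a rational $c>0$ such that, with $f(\mathbf g):=-\sum_j\kappa_jg_j$,
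\begin{enumerate}
\item $\norm{\mathbf g}_\infty\le\Gamma f(\mathbf g)$ for all $\mathbf g\in\cC$;
\item $c\int_\cC\ee^{-f}=\ee^{O(\varepsilon)}\Vol(P)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Making the coefficients small.}
By ellipsoidal rounding \cite[Section 4.6]{GLS88}, we can find in polynomial time a rational affine map after which $P$ contains the unit ball and lies in the concentric ball of radius $R$, for an integer $R=O(d^{3/2})$.
Its determinant goes into $c$.
Write $P=\{\mathbf z\mid\mathbf p_i\cdot\mathbf z\le1\text{ for all }i\ge1\}$, where $\norm{\mathbf p_i}_2\le1$.
Let $Q:=\lceil2d^2R/\varepsilon\rceil$, round each $Q\mathbf p_i$ to an integer vector $\mathbf q_i$, and let $P':=\{\mathbf z\mid\mathbf q_i\cdot\mathbf z\le Q\text{ for all }i\ge1\}$.
Since $\max_i\mathbf p_i\cdot\mathbf z\ge\norm{\mathbf z}_2/R$, the ratio of $\max_i\mathbf q_i\cdot\mathbf z/Q$ to $\max_i\mathbf p_i\cdot\mathbf z$ lies within $1\pm\frac{\varepsilon}{2d}$.
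Hence $\Vol(P')=\ee^{O(\varepsilon)}\Vol(P)$, and $P'$ lies in the ball of radius $2R$.

Add a coordinate $z_0$, and define $F_0:=-z_0$ and $F_i:=\mathbf q_i\cdot(z_1,\dots,z_d)-Qz_0$ for $i\ge1$.
The set $\cK\subseteq\R^{d+1}$ on which all $F_i\le0$ is the cone over $P'$, so
\begin{equation}\label{eqn:coneover}
\int_\cK\ee^{-3z_0}=\frac{d!}{3^{d+1}}\Vol(P').
\end{equation}

\emph{The system.}
Start with the \emph{inputs} $z_0,\dots,z_d$, all of level $\frac13$.
A \emph{gate} is a constraint that introduces exactly one new variable.
The \emph{ideal value} of a variable is the linear form in the inputs that it equals when all gates hold with equality.

To each input attach a non-empty path of two-variable gates, with levels alternating between $\frac23$ and $\frac13$.
The new variables of level $\frac13$ have that input as their ideal value, and we call them its \emph{copies}.
For two variables $x,y$ of level $\frac13$, let $x\star y$ denote a new variable of level $\frac13$ with the gate $\{x,y,x\star y\}$. Ideally it equals $-x-y$.
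In what follows, each occurrence of $z_j$ stands for a fresh copy, and the paths are long enough to supply these.
Ideally,
\[
(x\star z_j)\star(z_j\star z_j)=x+3z_j,\qquad (x\star(z_j\star z_j))\star z_j=x-3z_j.
\]
Starting from $x=z_0$ and using these steps $O(dQ)$ times, we build for each $i\ge0$ a variable $x_i$ with ideal value $z_0+3F_i$.
We then add the constraint $\{x_i,\,z_0,\,z_0\star z_0\}$, called \emph{test} $i$. Its ideal sum is $3F_i$.

A copy lies in at most two gates of its path and in at most one other constraint.
Every other variable lies in at most two constraints, and every variable lies in some gate.
So this is a three-term system of polynomial size $N$, with $N-d-1$ gates.

For a constraint $v$, let $s_v:=-\sum_{j\in v}g_j$ be its slack.
Let $S$ be the sum of the slacks of the gates, and let $s_0$ be the slack of test $0$.
Put $\Lambda:=\lceil4N^2/\varepsilon\rceil$ and $f:=s_0+\Lambda S$.
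This has the required form, with integers $1\le\kappa_j\le3\Lambda$.

\emph{The integral.}
The map from $\mathbf g$ to the inputs and the gate slacks is triangular with determinant $\pm1$.
Fix non-negative gate slacks. A copy differs from its input by at most $S$.
Each variable built with $\star$, and each test sum, is a signed sum of fewer than $N$ distinct copies and of distinct gate slacks.
Hence each variable and each test sum differs from its ideal value by at most $NS$.

Raising $z_0$ by $NS/3$ lowers every $3F_i$ by at least $NS$.
With $\mathbf t:=(NS/3,0,\dots,0)$, the set of inputs passing all tests therefore contains $\cK+\mathbf t$ and is contained in $\cK-\mathbf t$.
As $\abs{s_0-3z_0}\le NS$, the integral of $\ee^{-s_0}$ over this set is within a factor $\ee^{\pm2NS}$ of \eqref{eqn:coneover}.
Integrating over the gate slacks, we see that $\int_\cC\ee^{-f}$ lies between the two numbers
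\[
(\Lambda\pm2N)^{-(N-d-1)}\frac{d!}{3^{d+1}}\Vol(P').
\]
Since $(1\pm2N/\Lambda)^{N}=\ee^{O(\varepsilon)}$, this proves (2).

On $\cC$ we have $0\le s_0,S\le f$.
Hence $\abs{z_0}\le Nf$ and $z_0+NS/3\le Nf$.
The inputs lie in $\cK-\mathbf t$, so $\abs{z_j}\le2RNf$ for all $j$.
Every ideal value is a signed sum of at most $N$ inputs, so $\norm{\mathbf g}_\infty\le3RN^2f$.
This proves (1) with $\Gamma:=\max\{3\Lambda,3RN^2\}$.
\end{proof}

The hypergraph will reproduce the factors $\ee^{\kappa_jg_j}$ only approximately. The next lemma shows that this is enough.

\begin{lemma}\label{lem:stable}
In the setting of Lemma~\ref{lem:cone}, let $0<\eta\le\varepsilon/(4\Gamma^5)$.
Suppose that measurable functions $h_j:\R\to[0,\infty)$ and reals $\kappa_j'$ satisfy $\abs{\kappa_j'-\kappa_j}\le\eta$ and
\[
1-\eta(1+g^2)\le\ee^{-\kappa_j'g}h_j(g)\le1+\eta\qquad\text{for all }g\in\R.
\]
Then $c\int_\cC\prod_jh_j(g_j)\,d\mathbf g=\ee^{O(\varepsilon)}\Vol(P)$.
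\end{lemma}
\begin{proof}
On $\cC$ we have $\vert\sum_j(\kappa'_j-\kappa_j)g_j\vert\le N\eta\Gamma f\le\varepsilon f/N$. Hence
\[
\big(1-N\eta(1+\Gamma^2f^2)\big)\ee^{-(1+\varepsilon/N)f}\le\prod_jh_j(g_j)\le(1+\eta)^N\ee^{-(1-\varepsilon/N)f}.
\]
Let $J:=\int_\cC\ee^{-f}$. As $\cC$ is a cone, $\int_\cC\ee^{-tf}=t^{-N}J$ for $t>0$, and so $\int_\cC f^2\ee^{-tf}=N(N+1)t^{-N-2}J$.
The integral of $\prod_jh_j$ thus lies between $(1-3\Gamma^5\eta)(1+\varepsilon/N)^{-N}J$ and $(1+\eta)^N(1-\varepsilon/N)^{-N}J$.
Both are $\ee^{O(\varepsilon)}J$.
\end{proof}

\subsection{Bundles of parallel hyperedges}

Write $x_+=\max\{x,0\}$. The sum of $m\ge2$ independent uniform variables on $[0,1]$ has density
\[
\varphi_m(x)=\frac1{(m-1)!}\sum_{i=0}^m(-1)^i\binom mi(x-i)_+^{m-1}.
\]
At a rational point, $\varphi_m$ and its integral can be evaluated exactly in time polynomial in $m$ and the bit length.

\begin{lemma}\label{lem:bundle}
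There is an absolute constant $C$ with the following property.
Let $b\in\{\frac13,\frac23\}$, $\lambda\in[0,1]$ and $\tau\ge C$, and let $m$ be an integer within $1$ of $b\tau/\psi'(\lambda)$.
Then there is $\lambda'$ with $\abs{\lambda'-\lambda}\le C/\tau$ such that, for all $x\in\R$,
\[
1-\frac C{\sqrt\tau}-\frac{Cx^2}{\tau}\le\ee^{-\lambda'x}\,\frac{\varphi_m(b\tau+x)}{\varphi_m(b\tau)}\le1+\frac C{\sqrt\tau}.
\]
\end{lemma}
\begin{proof}
On $[-1,2]$, both $\psi'$ and $\nu=-\psi''$ lie between positive constants.
Thus $m=\Theta(\tau)$ and $b\tau/m=\psi'(\lambda)+O(1/\tau)$.
So there is $\lambda'=\lambda+O(1/\tau)$ in $[-1,2]$ with $m\psi'(\lambda')=b\tau$.
Let $Y$ have density $\ee^{\psi(\lambda')-\lambda'y}$ on $[0,1]$, and write $\nu$ for its variance.
The sum of $m$ independent copies of $Y$ has mean $b\tau$ and density $q(y)=\ee^{m\psi(\lambda')-\lambda'y}\varphi_m(y)$.
The quantity to be bounded is $q(b\tau+x)/q(b\tau)$.

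We use the usual proof of the local limit theorem.
Let $\chi$ be the characteristic function of $Y-\psi'(\lambda')$.
There is $c_0>0$ such that the following hold uniformly for $\lambda'\in[-1,2]$.
For $\abs t\le1$, Taylor expansion gives $\abs{\chi(t)}\le\ee^{-c_0t^2}$ and $\chi(t)=\ee^{-\nu t^2/2}+O(\abs t^3)$.
For $\abs t\ge1$, integration by parts gives $\chi(t)=O(1/\abs t)$, and then compactness gives $\abs{\chi(t)}\le\ee^{-c_0}$.
We may assume $c_0\le\nu/2$. Hence
\[
\int_\R\big\vert\chi(t)^m-\ee^{-m\nu t^2/2}\big\vert\,dt\le\int_{-1}^1O(m\abs t^3)\,\ee^{-c_0(m-1)t^2}\,dt+O(\ee^{-c_0m})=O(1/m).
\]
By Fourier inversion, $\sqrt{2\pi m\nu}\;q(b\tau+x)=\ee^{-x^2/(2m\nu)}+O(m^{-1/2})$ uniformly in $x$. The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:universal}}

\begin{proof}
A general volume FPTAS applies to $P_{H,\delta}$ and $P_H$ directly.
For the converse, let $P$ be a polytope.
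Linear programming detects whether its volume is zero, so assume that it is full-dimensional, and apply Lemma~\ref{lem:cone}.
It suffices to approximate $\Vol(P)$ within a factor $\ee^{O(\varepsilon)}$.

Given positive integers $m_1,\dots,m_N$, let $H$ be the following hypergraph.
Its vertices are the constraints of the system.
For each $j$, it has a bundle of $m_j$ hyperedges, each equal to the set of constraints that contain $j$.
All hyperedges have size at most three.

\emph{The truncated polytope.}
Let $\Delta:=\lceil\Gamma/\varepsilon\rceil^{L}$, where the integer $L$ is a large constant depending only on $\alpha$, $\Delta_0$ and the function $\delta(\cdot)$.
Put $\tau:=\Delta/(1+\delta)\ge\Delta^\alpha/2$.
By the choice of $L$, we can make $\tau^{\alpha}$ exceed any fixed power of $\Gamma/\varepsilon$.
Choose a rational $\sigma>0$ with $\sigma^2\tau=\Theta(\tau^\alpha)$.
Then $\lambda_j:=\sigma\kappa_j\le\Gamma\sigma\le1$.
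Let $m_j$ be an integer within $1$ of $b_j\tau/\psi'(\lambda_j)$.

We first check the degrees.
By Lemma~\ref{lem:rate}, $\psi'(\lambda)\ge\frac12-\frac\lambda{12}$, so $1/\psi'(\lambda)\le2+\lambda$ on $[0,1]$.
As the levels in a constraint sum to $1$, every degree is at most $(2+\Gamma\sigma)\tau+3$.
Next, $\delta-1\ge(3\tau)^{-1/2+\alpha}$: this is clear if $\delta>2$, and otherwise it follows from $\Delta\le3\tau$.
Therefore
\[
\Gamma\sigma+3/\tau=O(\Gamma\tau^{-1/2+\alpha/2})\le\delta-1,
\]
and every degree is at most $(1+\delta)\tau=\Delta$.
Let $H'$ be the disjoint union of $H$ and a star with $\Delta$ edges, so that $H'$ has maximum degree exactly $\Delta$.

Rescale each variable to $[0,1]$, and write the total of bundle $j$ as $b_j\tau+g_j/\sigma$.
The constraint at $v$ becomes $\sum_{j\in v}g_j\le0$.
With $h_j(g):=\varphi_{m_j}(b_j\tau+g/\sigma)/\varphi_{m_j}(b_j\tau)$, we obtain
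\[
\Vol(P_{H',\delta})=\Big(\tau^{-\Delta}\int_0^\tau\varphi_\Delta\Big)\Big(\prod_{j=1}^N\frac{\varphi_{m_j}(b_j\tau)}{\sigma\tau^{m_j}}\Big)\int_\cC\prod_{j=1}^Nh_j(g_j)\,d\mathbf g.
\]
The two factors in brackets are positive rationals that we can compute exactly.
By Lemma~\ref{lem:bundle}, the hypothesis of Lemma~\ref{lem:stable} holds with $\kappa'_j=\lambda'_j/\sigma$ and
\[
\eta=O\Big(\frac1{\sigma\tau}+\frac1{\sqrt\tau}+\frac1{\sigma^2\tau}\Big)=O(\tau^{-\alpha})\le\frac{\varepsilon}{4\Gamma^5}.
\]
So one approximation of $\Vol(P_{H',\delta})$ gives $\Vol(P)$ within a factor $\ee^{O(\varepsilon)}$, and $H'$ has polynomial size.

\emph{The untruncated polytope.}
Let $L$ now be the least multiple of $3$ that is at least $\max\{\Delta_0,36\Gamma^6/\varepsilon\}$, and take $m_j:=1+b_j\kappa_jL$.
All degrees exceed $L$.
The bounds $x_e\le1$ are redundant, and under Lebesgue measure on the non-negative orthant the total of bundle $j$ has density $x_+^{m_j-1}/(m_j-1)!$.
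Writing this total as $b_j+g_j/L$ gives
\[
\Vol(P_H)=\Big(\prod_{j=1}^N\frac{b_j^{m_j-1}}{L\,(m_j-1)!}\Big)\int_\cC\prod_{j=1}^Nh_j(g_j)\,d\mathbf g,
\qquad h_j(g):=\Big(1+\frac g{b_jL}\Big)_+^{b_j\kappa_jL}.
\]
For all real $y$ we have $1-y^2\le(1+y)_+\ee^{-y}\le1$.
Hence $1-3\Gamma g^2/L\le\ee^{-\kappa_jg}h_j(g)\le1$, and Lemma~\ref{lem:stable} applies with $\kappa_j'=\kappa_j$.

Finally, adding a new vertex of degree one to each hyperedge changes neither polytope.
It makes all hyperedges distinct and of size at most four.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

The statement one would most like is an FPTAS for $\Vol(P_H)$ with no truncation, and we do not prove it.
For $k\ge3$ and unbounded degree, Theorem~\ref{thm:universal} shows that it is equivalent to a general volume FPTAS.
The degrees in our reduction grow with the input, so it does not apply to fixed $\Delta$ and $k$ when the exponent may depend on them.
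In that setting we prove only the ranges of Theorem~\ref{thm:hyper}.

The reduction also needs variables that lie in three constraints.
It therefore says nothing about graphs, and Theorem~\ref{thm:graph} may well extend to $\delta\ge1$ with an absolute exponent.

For $k\ge3$, the window between Theorems~\ref{thm:hyper} and~\ref{thm:universal} contains the truncation by $[0,2/\Delta]$ itself.
There a constraint of degree $\Delta$ is violated with probability $1/2$, so the bounds of Section~\ref{sec:alg} fail.
On the other hand, the degrees leave no room for the tilts used in Section~\ref{sec:univ}.
We do not know on which side of the threshold this case lies.

\end{document}
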